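# Optimal error estimates for backward difference methods without regularity assumptions: gradient flows and Cahn–Hilliard systems with dynamic boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which backward difference formulae (BDF) converge for every convex gradient flow in a Hilbert space. The methods of order one to five do, and the six-step method does not. For $q\le5$ the error is bounded, uniformly in time, by a universal multiple of the starting errors and of the length of the first backward Euler step. This gives order one for data in the domain of the subdifferential, which is optimal, and order one half for finite-energy data. No smoothness of the energy or of the solution is assumed. The proof combines a cyclic monotonicity inequality with a positive averaging of the numerical solution. It also covers extrapolated lower-order terms. We obtain the same temporal rates for the bulk–surface Cahn–Hilliard system with logarithmic or obstacle potentials in two and three dimensions, without separation from the pure phases and without a CFL condition.

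## 1 Introduction

This paper gives optimal error estimates for BDF methods applied to gradient flows whose energy and solution may both be nonsmooth. The motivating example is the bulk–surface Cahn–Hilliard system of Knopf and Stange [15].

For this system Bullerjahn [8] proved errors of order $h^2+\tau^q$ for linear finite elements and linearly implicit BDF methods with $q\le5$, extending [9, 14]. The theorem requires smooth potentials, a CFL condition and a solution with $q+2$ time derivatives in $H^2$. As noted there, the known regularity theory does not provide such solutions. For the Flory–Huggins potential, higher-order estimates such as [10] assume a smooth solution that stays away from the pure phases. In three dimensions this is not known even for smooth data, cf. [16], [17, Remark 4.1].

For the backward Euler method no such assumptions are needed. Baiocchi [3], Rulla [22], Savaré [23], and Nochetto, Savaré and Verdi [21] showed that it has order one for subgradient flows. First-order estimates for Cahn–Hilliard systems with logarithmic potential are given in [4].

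Less is known for multistep methods. Convergence of A-stable methods for monotone operators goes back to Nevanlinna [19]. For BDF2, order $1/2$ was proved by Matthes and Plazotta [18] for gradient flows in metric spaces, and by Bokanowski and Debrabant [5] for obstacle problems. The methods with $q\ge3$ are not A-stable, so Dahlquist's G-stability theory [11] does not apply directly. The multiplier technique of Nevanlinna and Odeh [20], see also [1, 2], treats their error equation when the linearization along the solution is under control. For a singular energy it is not. Discrete energy laws are known for $q\le5$ [6, 12], but to our knowledge no error estimate free of smoothness assumptions is known for $q\ge3$.

We settle the question for all $q$.

* For $q\le5$, BDF-$q$ has order one for every convex gradient flow, with a constant depending only on $q$. No higher order holds in this class.
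* BDF6 diverges for a convex gradient flow in $\mathbb R^3$. Hence the restriction $q\le5$ cannot be removed by a different energy technique.
* There are multistep formulae of every classical order for which the positive result holds.

We do not use the error equation. Instead, we first bound the quadratic variation of the discrete velocities. We then show that a suitable moving average of the BDF solution has two properties: it is a convex combination of iterates, and its velocity is, up to sign and lower-order terms, a convex combination of subgradients. This average can be compared directly with the exact solution.

Several ingredients have predecessors. The first bound is a multistep counterpart of Savaré's regularity estimate [23]. Its proof uses a multiplier inequality of Zames–Falb type [25], and such multipliers were introduced to multistep methods in [20]. The final comparison follows the a posteriori argument of [21]. The BDF6 example is in the spirit of periodic counterexamples in control theory [24].

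Sections 2–4 introduce the system, the abstract setting and the discretization. Section 5 states the results. Section 6 contains the inequalities for the multistep formula. Stability and consistency are treated in Sections 7 and 8 and combined in Section 9. Section 10 proves sharpness and constructs formulae of arbitrary order.

## 2 Bulk–surface Cahn–Hilliard system with singular potentials

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded domain with $C^2$ boundary $\Gamma$. For $K,L\in[0,\infty]$ and $\alpha,\beta\in\mathbb R$ consider

$$
\begin{aligned}
\partial_tu&=\Delta\mu, & \mu&=-\Delta u+F_\Omega'(u) &&\text{in }\Omega,\\
\partial_t\psi&=\Delta_\Gamma\theta-\beta\partial_{\mathrm n}\mu, & \theta&=-\Delta_\Gamma\psi+F_\Gamma'(\psi)+\alpha\partial_{\mathrm n}u &&\text{on }\Gamma,\\
K\partial_{\mathrm n}u&=\alpha\psi-u, & L\partial_{\mathrm n}\mu&=\beta\theta-\mu &&\text{on }\Gamma.
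\end{aligned}
$$

The value $\infty$ stands for a homogeneous Neumann condition.

We assume $F_\Omega=\Phi_\Omega+\Pi_\Omega$ and $F_\Gamma=\Phi_\Gamma+\Pi_\Gamma$. Here $\Phi_\Omega,\Phi_\Gamma:\mathbb R\to[0,\infty]$ are proper, convex and lower semicontinuous, and $\Pi_\Omega',\Pi_\Gamma'$ are Lipschitz continuous. This covers the quartic, Flory–Huggins and double obstacle potentials. The bulk and surface potentials may be unrelated.

Let $H=L^2(\Omega)\times L^2(\Gamma)$, with inner product $m$. Let $V^K=H^1(\Omega)\times H^1(\Gamma)$ if $K>0$. If $K=0$, let $V^K$ be the subspace where $u|_\Gamma=\alpha\psi$. For $\mathbf u=(u,\psi)$ define the symmetric form $a^K$ by

$$a^K(\mathbf u,\mathbf u)=\int_\Omega|\nabla u|^2+\int_\Gamma|\nabla_\Gamma\psi|^2+\frac1K\int_\Gamma(\alpha\psi-u)^2,$$

where the last term is omitted for $K\in\{0,\infty\}$. Define $V^L$ and $a^L$ in the same way from $(L,\beta)$. Let $P$ be the $H$-orthogonal projection onto the finite-dimensional kernel of $a^L$, so that $P\mathbf u$ collects the conserved masses. Put

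$$\Phi(\mathbf u)=\int_\Omega\Phi_\Omega(u)+\int_\Gamma\Phi_\Gamma(\psi),\qquad \Pi'(\mathbf u)=(\Pi_\Omega'(u),\Pi_\Gamma'(\psi)).$$

A datum $\mathbf u_0\in V^K$ has *finite energy* if $\Phi(\mathbf u_0)<\infty$. A *weak solution* consists of $\mathbf u\in H^1(0,T;(V^L)')\cap L^\infty(0,T;V^K)$ and $\boldsymbol\mu\in L^2(0,T;V^L)$ with $\mathbf u(0)=\mathbf u_0$ and, for almost every $t$,

$$\langle\partial_t\mathbf u,\boldsymbol\zeta\rangle+a^L(\boldsymbol\mu,\boldsymbol\zeta)=0,\tag{2.1}$$

$$m(\boldsymbol\mu-\Pi'(\mathbf u),\mathbf y-\mathbf u)+\Phi(\mathbf u)\le a^K(\mathbf u,\mathbf y-\mathbf u)+\Phi(\mathbf y).\tag{2.2}$$

These are required for all $\boldsymbol\zeta\in V^L$ and all $\mathbf y\in V^K$ with $P\mathbf y=P\mathbf u_0$. They leave $P\boldsymbol\mu$ undetermined. By convexity, the weak solutions of [15, 16] satisfy (2.1)–(2.2) under the present assumptions on the potentials.

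We call a finite-energy datum *regular* if (2.2) holds with $\mathbf u=\mathbf u_0$ and some $\boldsymbol\mu_0\in V^L$.

## 3 Notation and preliminaries

Let $X$ be a real Hilbert space with inner product $(\cdot,\cdot)$ and norm $|\cdot|$. We make the following assumptions.

**(A1)** $V\subset X$ is a subspace with a seminorm $|\cdot|_a$ induced by a symmetric bilinear form. It is complete for the norm $\|v\|_V^2=|v|^2+|v|_a^2$. Elements of $X$ act on $V$ through the inner product.

**(A2)** $E:V\to(-\infty,\infty]$ is proper and lower semicontinuous, and $E-|\cdot|_a^2$ is convex. Consequently its subdifferential $\partial E(x)\subset V'$ satisfies

$$E(z)-E(x)-\langle g,z-x\rangle\ge|z-x|_a^2\qquad(g\in\partial E(x),\ z\in V).\tag{3.1}$$

**(A3)** The map $f:V\to V'$ and a seminorm $\|\cdot\|$ on $V$ satisfy $|\langle f(x)-f(x'),z\rangle|\le\|x-x'\|\,\|z\|$. For each $\varepsilon>0$ there is $\lambda(\varepsilon)\ge0$ such that

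$$\|v\|^2\le\varepsilon|v|_a^2+\lambda(\varepsilon)|v|^2\qquad(v\in V).\tag{3.2}$$

For $g\in V'$, we write $\|g\|_*$ for the least constant in $|\langle g,z\rangle|\le\|g\|_*\|z\|$.

A solution of

$$u'+\partial E(u)\ni f(u),\qquad u(0)=u_0\in V,\tag{3.3}$$

is a function $u\in C([0,T];X)$ that is locally absolutely continuous on $(0,T]$ and satisfies (3.3) almost everywhere.

The *convex case* is $V=X$, $f=0$, $|\cdot|_a=\|\cdot\|=0$ and $\lambda=0$. Then $E$ is an arbitrary proper convex lower semicontinuous functional. We use the following results from Brezis [7, Chapters II–III].

* Equation (3.3) has a unique solution for every $u_0\in\overline{D(E)}$.
* This solution lies in $H^1(0,T;X)$ if $u_0\in D(E)$.
* Both statements remain true if $E$ is convex only after adding a multiple of $|\cdot|^2$.
* For convex $E$, $(I+\tau\partial E)^{-1}u_0\to u_0$ as $\tau\to0$ whenever $u_0\in\overline{D(E)}$.

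All sequences below are indexed by integers and are constant for sufficiently negative indices. A power series $\rho(\zeta)=\sum_{j\ge0}\rho_j\zeta^j$ with summable coefficients acts on them by $(\rho a)^n=\sum_j\rho_ja^{n-j}$. We write $\mathrm Da^n=a^n-a^{n-1}$.

## 4 Discretization

### 4.1 Backward difference formulae

Let $t_n=n\tau$ and $N=\lfloor T/\tau\rfloor\ge q$. We consider real $q$-step formulae

$$\partial_q^\tau u^n=\frac1\tau\sum_{j=0}^q\delta_ju^{n-j},\qquad\delta(\zeta)=(1-\zeta)\sigma(\zeta),\qquad\sigma(1)=1,$$

that satisfy

$$\sigma_*:=\min_{|\zeta|=1}\operatorname{Re}\sigma(\zeta)>0.\tag{G}$$

By the minimum principle, $\operatorname{Re}\sigma\ge\sigma_*$ on the closed unit disk. In particular $\delta_0=\sigma(0)>0$. The BDF methods are given by $\delta(\zeta)=\sum_{l=1}^q(1-\zeta)^l/l$. The following fact underlies the energy laws of [6, 12].

**Lemma 4.1.** *BDF-$q$ satisfies (G) for $1\le q\le5$.*

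*Proof.* Let $|\zeta|=1$ and $c=\operatorname{Re}\zeta$. For $q=1,\dots,5$ the values of $\operatorname{Re}\sigma$ are

$$1,\quad\frac{3-c}2,\quad\frac{9-7c+4c^2}6,\quad\frac{12-14c+c^2(26-12c)}{12},\quad\frac{12+26c+c^2(178-252c+96c^2)}{60}.$$

On $[-1,1]$ the last two numerators are at least $12-14c+14c^2$ and $12+26c+22c^2$, respectively. These quadratics and $9-7c+4c^2$ have negative discriminant. ∎

### 4.2 The scheme in abstract form

Let $\widetilde u^n=\sum_{j=0}^q\gamma_ju^{n-j}$, where $\sum_j\gamma_j=1$. The choice $\gamma(\zeta)=1$ is fully implicit. The choice $\gamma(\zeta)=1-(1-\zeta)^q$ is the extrapolation used in [8]. Given $u^0,\dots,u^{q-1}\in V$, the scheme is

$$\partial_q^\tau u^n+\partial E(u^n)\ni f(\widetilde u^n),\qquad q\le n\le N.\tag{4.1}$$

By *the method* we mean the coefficients $\delta_j$ and $\gamma_j$.

### 4.3 The Cahn–Hilliard schemes

In (2.1)–(2.2) replace $\mathbf u$, $\boldsymbol\mu$, $\partial_t\mathbf u$ and $\Pi'(\mathbf u)$ by $\mathbf u^n$, $\boldsymbol\mu^n$, $\partial_q^\tau\mathbf u^n$ and $\Pi'(\widetilde{\mathbf u}^n)$. We require $P\mathbf u^j=P\mathbf u_0$ for $j<q$. The convex part is implicit, so the computed values remain in the domain of the potentials. For $\Phi=0$ and extrapolated $\Pi'$, this is the linearly implicit time discretization of [8].

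For the full discretization we use the linear bulk–surface finite element spaces $V_h^K,V_h^L$ and forms $a_h^K,a_h^L$ of [8, Section 4], on quasi-uniform triangulations. The terms involving $m$, $\Phi$ and $\Pi'$ are evaluated by nodal quadrature (mass lumping) and carry an index $h$. In the fully discrete case we assume

$$L>0,\qquad\text{or}\qquad K=L=0\ \text{ and }\ \alpha=\beta.\tag{4.2}$$

Then $V_h^K\subset V_h^L$.

## 5 Main results: optimal error estimates without regularity assumptions

Let $y$ be the result of one Euler step,

$$\frac{y-u_0}\tau+\partial E(y)\ni f(u_0).\tag{5.1}$$

It exists uniquely as the minimizer of a strongly convex functional on $V$. Set

$$\mathcal E_I=\max\big\{|x-u_0|+\sqrt\tau\,\|x-u_0\|\;:\;x\in\{y,u^0,\dots,u^{q-1}\}\big\}.$$

**Theorem 5.1.** *Let the method satisfy (G). There is $\varepsilon_0\in(0,\frac12]$, depending only on the method, with the following property. Assume (A1)–(A3), put $\lambda=\lambda(\varepsilon_0)$, and let $\lambda\tau\le\varepsilon_0$. Then (4.1) is uniquely solvable, and every solution $u$ of (3.3) satisfies*

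$$\max_{q\le n\le N}|u^n-u(t_n)|+\Big(\sum_{n=q}^N\int_{t_{n-1}}^{t_n}|u^n-u(t)|_a^2\,\mathrm dt\Big)^{1/2}\le C\,\mathcal E_I.$$

*The constant $C$ depends only on the method and on $\lambda T$.*

In the convex case there is no restriction on $\tau$ and no dependence on $T$.

**Corollary 5.2.** *For $q\le5$ there is a constant $C_q$ with the following property. In the convex case, for every $u_0\in\overline{D(E)}$, every $\tau>0$ and arbitrary starting values, BDF-$q$ satisfies*

$$\sup_{n\ge q}|u^n-u(t_n)|\le C_q\Big(|(I+\tau\partial E)^{-1}u_0-u_0|+\max_{j<q}|u^j-u_0|\Big).$$

*The first term in the bracket tends to zero as $\tau\to0$. It is at most $\sqrt{\tau(E(u_0)-\inf E)}$, and at most $\tau|g_0|$ for every $g_0\in\partial E(u_0)$.*

Both the rate and the range of $q$ are sharp.

**Theorem 5.3.**

*(i) For every formula satisfying (G), there are a convex Lipschitz function $E$ on $\mathbb R$ and a datum $u_0$ such that, with exact starting values, the maximal error on $[0,3]$ is at least $\tau/5$ along a sequence $\tau\to0$.*

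*(ii) There is a closed convex cone in $\mathbb R^3$ with the following property. Let $E$ be its indicator function and $u_0=0$, so that $u\equiv0$. Then there are starting values in the cone, of size $O(e^{-1/\sqrt\tau})$, for which the BDF6 solution satisfies $|u^{\lfloor t/\tau\rfloor}|\to\infty$ as $\tau\to0$, for every $t>0$.*

The BDF methods with $q\ge7$ are not zero-stable. Therefore **BDF-$q$ converges for all convex gradient flows if and only if $q\le5$**.

**Theorem 5.4.** *Let $q\le5$, $K,L\in[0,\infty]$ and $\alpha,\beta\in\mathbb R$. Let $\mathbf u_0$ have finite energy. Put $s=1$ if $\mathbf u_0$ is regular, and $s=\frac12$ otherwise. Suppose that*

$$\|\mathbf u^j-\mathbf u_0\|_{(V^L)'}+\sqrt\tau\,\|\mathbf u^j-\mathbf u_0\|_H\le C_I\tau^s\qquad(j<q).$$

*Then (2.1)–(2.2) has a unique weak solution $\mathbf u$. There is $\tau_0>0$, independent of $\mathbf u_0$ and $\Phi$, such that for $\tau\le\tau_0$ the BDF-$q$ scheme of Section 4.3 determines $\mathbf u^n$ uniquely and*

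$$\max_{q\le n\le N}\|\mathbf u^n-\mathbf u(t_n)\|_{(V^L)'}+\Big(\sum_{n=q}^N\int_{t_{n-1}}^{t_n}\|\mathbf u^n-\mathbf u(t)\|_{H^1(\Omega)\times H^1(\Gamma)}^2\,\mathrm dt\Big)^{1/2}\le C\tau^s.$$

*The constant depends on $\mathbf u_0$ and $\Phi$ only through a bound for $\|\mathbf u_0\|_{V^K}+\Phi(\mathbf u_0)$ if $s=\frac12$, and for $a^L(\boldsymbol\mu_0,\boldsymbol\mu_0)$ if $s=1$.*

*Under (4.2), the same estimate holds between the fully discrete solution and the spatially semi-discrete solution. The norms and data bounds are then the discrete ones, and $\tau_0$ and $C$ are independent of $h$.*

**Remark 5.5.**

(i) The estimate is uniform in the deep-quench limit as long as the stated data bounds are. Any error bound for the spatial semi-discretization carries over to the fully discrete scheme, with no coupling of $\tau$ and $h$. We do not estimate the spatial error here.

(ii) The results complement the order-$q$ estimates for smooth solutions. They show that, when smoothness fails, a high-order formula still attains the rate of the Euler method. We do not decide whether order $q$ always holds for the Flory–Huggins potential in three dimensions.

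(iii) The examples in Theorem 5.3 are finite-dimensional gradient flows, not Cahn–Hilliard systems.

The proof of Theorem 5.1 has five parts.

* **Part A:** Derive a cyclic monotonicity inequality for the iterates.
* **Part B:** Use it to bound the discrete velocities and their quadratic variation.
* **Part C:** Bound the sums of Bregman distances between nearby iterates.
* **Part D:** Construct a positive moving average of the iterates.
* **Part E:** Compare this average with the exact solution.

From now on $c_0$ and $C_0$ are generic positive constants depending only on the method. The generic constant $C$ may also depend on $\lambda T$.

## 6 Inequalities for the multistep formula

**Lemma 6.1.** *Assume (G). There is $\eta\in(0,1)$ such that the following holds for every $M$ and every sequence $(a^k)$ in $X$ that vanishes for $k<0$. With $Q=\sum_{k\le M}|\mathrm Da^k|^2$,*

$$\sum_{k\le M}((\sigma a)^k,a^k)\ge\sigma_*\sum_{k\le M}|a^k|^2,\tag{6.1}$$

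$$\sum_{k\le M}((\delta a)^k,a^k)\ge\tfrac14|a^M|^2-C_0Q,\tag{6.2}$$

$$\sum_{k\le M}((\delta a)^k,a^k-\eta a^{k-1})\ge c_0\big(|a^M|^2+Q\big).\tag{6.3}$$

*Proof.* For (6.1), set $a^k=0$ for $k>M$ and use Parseval's identity.

For (6.2), write $\delta a=\sigma\mathrm Da$ and

$$(\mathrm Da^{k-j},a^k)=\tfrac12\big(|a^{k-j}|^2-|a^{k-j-1}|^2\big)+\big(\mathrm Da^{k-j},\,a^k-\tfrac12(a^{k-j}+a^{k-j-1})\big).$$

Multiply by $\sigma_j$ and sum over $j$ and $k$. The left-hand side of (6.2) is then at least $\frac12\sum_j\sigma_j|a^{M-j}|^2-C_0Q$. Since $\sum_j\sigma_j=1$ and $|a^{M-j}-a^M|^2\le qQ$ for $j<q$, Young's inequality gives (6.2).

Finally, $a^k-\eta a^{k-1}=\eta\,\mathrm Da^k+(1-\eta)a^k$. Apply (6.1) to $\mathrm Da$, and use (6.2). The left-hand side of (6.3) is at least

$$\big(\eta\sigma_*-(1-\eta)C_0\big)Q+\tfrac{1-\eta}4|a^M|^2.$$

It suffices to choose $\eta$ close to $1$. ∎

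Inequality (6.3) is a strict form of the Nevanlinna–Odeh inequality. The next lemma removes the sign changes in the coefficients of $\sigma$.

**Lemma 6.2.** *Assume (G). There is $r\in(0,1)$ such that*

$$\omega(\zeta)=\frac{(1-r)^2}{(1-r\zeta)^2}\qquad\text{and}\qquad\rho(\zeta)=\omega(\zeta)\sigma(\zeta)$$

*both have positive Taylor coefficients, which sum to one and are bounded by $C_0(k+1)r^k$.*

*Proof.* We have $\omega_k=(1-r)^2(k+1)r^k$ and

$$\rho_k=(1-r)^2r^k\sum_{j\le k}(k+1-j)\sigma_jr^{-j}.$$

Only the positivity of $\rho_k$ requires proof. Choose $r$ so close to $1$ that $\operatorname{Re}\sigma(\zeta/r)>0$ for $|\zeta|=1$. Apply the argument for (6.1) to $\sigma(\cdot/r)$ and the scalar sequence $a^0=\dots=a^k=1$, with $M=k$. Its left-hand side is exactly the sum above, which is therefore positive. ∎

## 7 Stability of the numerical scheme

### 7.1 Solvability and extension to negative indices

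If the right-hand side of (4.1) is frozen, the step minimizes a strongly convex lower semicontinuous functional on $V$. Put $|z|_\tau^2=|z|^2+\tau|z|_a^2$. From (3.2) and $\lambda\tau\le\varepsilon_0$ we get

$$\tau\|z\|^2\le\varepsilon_0|z|_\tau^2.\tag{7.1}$$

By (3.1) and (7.1), the resulting fixed-point map for $u^n$ has Lipschitz constant at most $\varepsilon_0|\gamma_0|/\min\{\delta_0,2\}$ in the norm $|\cdot|_\tau$. For small $\varepsilon_0$ the scheme is therefore uniquely solvable.

We replace the starting values by a constant history. Put $G=\mathcal E_I/\tau$ and define

$$
\begin{aligned}
x^n&=y, & \widehat u^n&=u_0, & g^n&=f(u_0)-(y-u_0)/\tau &&(n<q),\\
x^n&=u^n, & \widehat u^n&=\widetilde u^n, & g^n&=f(\widetilde u^n)-\partial_q^\tau u^n &&(q\le n\le N).
\end{aligned}
$$

Then $g^n\in\partial E(x^n)$ for all $n\le N$. Set $v^n=\mathrm Dx^n/\tau$ and $f^n=f(\widehat u^n)$. We have

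$$g^n=f^n+d^n-(\sigma v)^n,\tag{7.2}$$

where $d^n=(u_0-y)/\tau$ for $n<q$ and $d^n=\partial_q^\tau(x-u)^n$ for $n\ge q$. Consequently

$$|d^n|\le C_0G,\qquad d^n=0\quad(n\ge2q),\qquad\sum_{n\le N}|\mathrm Dd^n|\le C_0G.\tag{7.3}$$

Since $\sum_j\gamma_j=1$, and $\|u_0-y\|$ and $\|u^j-y\|$ are at most $2\sqrt\tau\,G$ for $j<q$,

$$\|\widehat u^n-x^n\|\le C_0\tau\sum_{j=0}^{q-1}\|v^{n-j}\|+C_0\sqrt\tau\,G\,\mathbf 1_{\{n<2q\}}.\tag{7.4}$$

Put $W_M=\tau\sum_{k\le M}\|v^k\|^2$. By (A3), $\|\mathrm Df^n\|_*\le\|\mathrm D\widehat u^n\|$, and this vanishes for $n<q$. Hence (7.4) gives

$$\sum_{n\le M}\|\mathrm Df^n\|_*^2\le C_0\tau(W_M+G^2).\tag{7.5}$$

Finally, we introduce the Bregman distances

$$B(n,k)=E(x^k)-E(x^n)-\langle g^n,x^k-x^n\rangle\ge|x^k-x^n|_a^2\ge0.$$

### 7.2 Stability result

**Proposition 7.1.** *If $\varepsilon_0$ is small enough, depending only on the method, then*

$$\max_{n\le N}|v^n|^2+\sum_{n\le N}|\mathrm Dv^n|^2+W_N\le CG^2.$$

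*Proof.* **Part A.** With $\eta$ from Lemma 6.1, define

$$\kappa(\zeta)=\frac{1-\zeta}{1-\eta\zeta}=1-(1-\eta)\sum_{j\ge1}\eta^{j-1}\zeta^j,\qquad b^k=(1-\eta)\sum_{n<k}\eta^{k-n-1}B(n,k)\ge0.$$

By the definition of $B$,

$$
\begin{aligned}
B(k,k-1)&=\tau\langle g^k,v^k\rangle-\big(E(x^k)-E(x^{k-1})\big),\\
B(n,k)-B(n,k-1)&=E(x^k)-E(x^{k-1})-\tau\langle g^n,v^k\rangle.
\end{aligned}
$$

Average the second identity over $n<k$ with the weights $(1-\eta)\eta^{k-n-1}$, which sum to one, and add the first identity. The energies cancel. Since $B(k-1,k-1)=0$, we obtain

$$\tau\langle(\kappa g)^k,v^k\rangle=B(k,k-1)+b^k-\eta b^{k-1}.$$

Since $b^k=0$ for $k<q$, we have $\sum_{k\le M}(b^k-\eta b^{k-1})=b^M+(1-\eta)\sum_{k<M}b^k\ge0$. Hence

$$\sum_{k\le M}\langle(\kappa g)^k,v^k\rangle\ge\tau\sum_{k\le M}|v^k|_a^2\qquad(M\le N).\tag{7.6}$$

**Part B.** Let $w=(1-\eta\zeta)^{-1}v$ and $S_M=\max_{k\le M}|w^k|$. Then $w^k=0$ for $k<q$, and

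$$v^k=w^k-\eta w^{k-1},\qquad\kappa\sigma v=\delta w.$$

Insert (7.2) into (7.6) and apply (6.3) to $w$. This gives

$$c_0\Big(|w^M|^2+\sum_{k\le M}|\mathrm Dw^k|^2\Big)+\tau\sum_{k\le M}|v^k|_a^2\le\sum_{k\le M}((\kappa d)^k,v^k)+\sum_{k\le M}\langle(\kappa f)^k,v^k\rangle.$$

We have $\kappa d=(1-\eta\zeta)^{-1}\mathrm Dd$, and likewise for $f$. By Young's convolution inequality and (7.3), the first sum on the right is at most $C_0GS_M$. By (7.5), the second is at most

$$C_0\big(\tau(W_M+G^2)\big)^{1/2}(W_M/\tau)^{1/2}\le C_0(W_M+G^2).$$

Moreover, (3.2) gives

$$W_M\le\varepsilon_0\tau\sum_{k\le M}|v^k|_a^2+4\lambda\tau\sum_{k=q}^MS_k^2.\tag{7.7}$$

For small $\varepsilon_0$ we absorb the first term of (7.7) and obtain

$$|w^M|^2+\sum_{k\le M}|\mathrm Dw^k|^2+\tau\sum_{k\le M}|v^k|_a^2\le C_0\Big(GS_M+G^2+\lambda\tau\sum_{k=q}^MS_k^2\Big).\tag{7.8}$$

The right-hand side is nondecreasing in $M$. Taking the maximum and using Young's inequality yields

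$$S_M^2\le C_0G^2+C_0\lambda\tau\sum_{k=q}^MS_k^2.$$

We may assume $C_0\lambda\tau\le C_0\varepsilon_0\le\frac12$. The discrete Grönwall inequality then gives $S_N\le CG$. The assertion follows from (7.7), (7.8) and $v^k=w^k-\eta w^{k-1}$. ∎

## 8 Consistency

The residual of the averaged solution will be an average of Bregman distances. We estimate these first.

**Proposition 8.1 (Part C).** *For every $l\ge1$,*

$$\sum_{n\le N}\big(B(n,n-l)+B(n-l,n)\big)\le Cl^3\tau G^2.$$

*Proof.* The summand equals

$$\langle g^n-g^{n-l},x^n-x^{n-l}\rangle=\tau\sum_{i,j=0}^{l-1}\langle\mathrm Dg^{n-i},v^{n-j}\rangle.$$

Fix $i$ and $j$, and write $\mathrm Dg=\mathrm Df+\mathrm Dd-\delta v$. By (7.3), (7.5) and Proposition 7.1, the first two terms contribute at most $CG^2$ to the sum over $n$. The third contributes

$$-\sum_{k\le N-i}((\delta v)^k,v^k)-\sum_{n\le N}\big((\sigma\mathrm Dv)^{n-i},\,v^{n-j}-v^{n-i}\big).$$

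Apply (6.2) to the first sum and the Cauchy–Schwarz inequality to the second. The total is at most $C_0l\sum_{n\le N}|\mathrm Dv^n|^2\le ClG^2$. There are $l^2$ pairs $(i,j)$. ∎

**Part D.** Take $\omega$ and $\rho$ from Lemma 6.2. Let $z$ be the piecewise linear interpolant of the values $z(t_n)=(\rho x)^n$, $0\le n\le N$. Then $z(0)=y$. For $t\in(t_{n-1},t_n]$,

$$z(t)=\sum_{k\ge0}\rho_k(t)x^{n-k},\qquad\rho_k(t)=\frac{t-t_{n-1}}\tau\rho_k+\frac{t_n-t}\tau\rho_{k-1},\qquad\rho_{-1}=0.$$

This is a convex combination of finitely many distinct points. Since $\rho=\omega\sigma$, equation (7.2) gives, on the open interval,

$$z'(t)=(\omega f)^n+(\omega d)^n-(\omega g)^n.\tag{8.1}$$

On the same interval define

$$R(t)=\sum_{j,k\ge0}\omega_j\rho_k(t)B(n-j,n-k),\qquad A(t)=\sum_{j\ge0}\omega_j\|\widehat u^{n-j}-z(t)\|,\qquad\bar d(t)=(\omega d)^n.$$

**Proposition 8.2.** *We have*

$$\int_0^{t_N}(R+A^2)\,\mathrm dt\le C\tau^2G^2,\qquad\int_0^{t_N}|\bar d|\,\mathrm dt\le C\tau G,\qquad\max_{0\le n\le N}|z(t_n)-x^n|\le C\tau G.$$

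*Proof.* The weights decay exponentially, so all their moments are finite. Proposition 8.1 gives

$$\int_0^{t_N}R\,\mathrm dt\le C\tau^2G^2\sum_{j,k}\omega_j(\rho_k+\rho_{k-1})|j-k|^3\le C\tau^2G^2.$$

Next, for $t\in(t_{n-1},t_n]$,

$$\|\widehat u^{n-j}-z(t)\|\le\|\widehat u^{n-j}-x^{n-j}\|+\sum_k(\rho_k+\rho_{k-1})\|x^{n-j}-x^{n-k}\|.$$

Take the $\ell^2$-norm over $1\le n\le N$. By (7.4) and Proposition 7.1, the first term gives at most $C\sqrt{(j+1)\tau}\,G$. The $\ell^2$-norm of $\|x^{n-j}-x^{n-k}\|$ is at most $|j-k|\sqrt{\tau W_N}$. Minkowski's inequality now yields $\|A\|_{L^2(0,t_N)}\le C\tau G$.

By (7.3), $\int_0^{t_N}|\bar d|\,\mathrm dt\le C_0\tau G\sum_j\omega_j(j+2q)$. Finally, $|z(t_n)-x^n|\le\tau\max_{i\le N}|v^i|\sum_kk\rho_k$. ∎

## 9 Proof of the error estimates

*Proof of Theorem 5.1 (Part E).* Put $e=z-u$. For almost every $t\in(t_{n-1},t_n)$, inequality (3.1) gives

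$$
\begin{aligned}
|x^{n-k}-u|_a^2&\le E(x^{n-k})-E(u)-\langle f(u)-u',x^{n-k}-u\rangle,\\
|u-x^{n-j}|_a^2&\le E(u)-E(x^{n-j})-\langle g^{n-j},u-x^{n-j}\rangle.
\end{aligned}
$$

Multiply the first inequality by $\rho_k(t)$ and the second by $\omega_j$, and sum over $k$ and $j$. This step uses the positivity of both families of weights. The terms $E(u)$ cancel. Writing $u-x^{n-j}=(z-x^{n-j})-e$ and using the convexity of $|\cdot|_a^2$, we find

$$|e|_a^2+\omega_0|u-x^n|_a^2\le R+\langle(\omega g)^n-f(u)+u',e\rangle.$$

By (8.1), this is

$$\frac12\frac{\mathrm d}{\mathrm dt}|e|^2+|e|_a^2+\omega_0|u-x^n|_a^2\le R+(\bar d,e)+\langle(\omega f)^n-f(u),e\rangle.$$

By (A3) and $\varepsilon_0\le\frac12$, the last term is at most

$$(A+\|e\|)\|e\|\le A^2+2\|e\|^2\le A^2+|e|_a^2+2\lambda|e|^2.$$

Consequently,

$$\frac12\frac{\mathrm d}{\mathrm dt}|e|^2+\omega_0|u-x^n|_a^2\le2\lambda|e|^2+|\bar d|\,|e|+R+A^2.$$

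We have $|e(0)|=|y-u_0|\le\tau G$. Grönwall's inequality and Proposition 8.2 give

$$\max_{[0,t_N]}|e|^2+\sum_{n=1}^N\int_{t_{n-1}}^{t_n}|u-x^n|_a^2\,\mathrm dt\le C\tau^2G^2.$$

Since $x^n=u^n$ for $n\ge q$, $|x^n-z(t_n)|\le C\tau G$ and $\tau G=\mathcal E_I$, the theorem follows. ∎

To obtain rates we estimate the Euler step (5.1). Suppose first that $f(u_0)-w_0\in\partial E(u_0)$ for some $w_0\in X$. Adding (3.1) at $y$ and at $u_0$ gives $|y-u_0|_\tau^2\le\tau(w_0,y-u_0)$. Hence

$$|y-u_0|_\tau\le\tau|w_0|.\tag{9.1}$$

If only $E(u_0)<\infty$, then (3.1) at $y$ gives

$$\tau^{-1}|y-u_0|_\tau^2\le E(u_0)-E(y)+\langle f(u_0),y-u_0\rangle.\tag{9.2}$$

If moreover $E\ge0$ and $\tau\le1$, Young's inequality yields

$$|y-u_0|_\tau^2\le\tau\big(2E(u_0)+\|f(u_0)\|_{V'}^2\big).\tag{9.3}$$

By (7.1), the contribution of $y$ to $\mathcal E_I$ is at most $2|y-u_0|_\tau$.

*Proof of Corollary 5.2.* Apply Lemma 4.1 and Theorem 5.1 with $\lambda=0$ and arbitrary $T$. The statements on the Euler step follow from Section 3, (9.2) and (9.1). ∎

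*Proof of Theorem 5.4.* By compactness, the form $\widehat a=a^L+m(P\cdot,P\cdot)$ is coercive on $V^L$. Let $X=(V^L)'$ carry the dual inner product. Thus $(x,x')=\langle x,\mathcal Sx'\rangle$, where $\widehat a(\mathcal Sx',\cdot)=x'$. Let $V=V^K$ and

$$|\mathbf v|_a^2=\tfrac12a^K(\mathbf v,\mathbf v),\qquad\langle f(\mathbf v),\mathbf z\rangle=-m(\Pi'(\mathbf v),\mathbf z),\qquad\|\mathbf v\|=\sqrt\ell\,\|\mathbf v\|_H,$$

where $\ell$ is a Lipschitz constant of $\Pi'$. Set $E(\mathbf v)=|\mathbf v|_a^2+\Phi(\mathbf v)$ if $P\mathbf v=P\mathbf u_0$, and $E(\mathbf v)=\infty$ otherwise.

The embedding $V^K\subset H$ is compact. The embedding $H\subset X$ is injective, because $V^L$ is dense in $H$. Ehrling's lemma therefore gives

$$\|\mathbf v\|_H^2\le\varepsilon|\mathbf v|_a^2+C_\varepsilon|\mathbf v|^2\qquad(\mathbf v\in V^K,\ \varepsilon>0).\tag{9.4}$$

Hence $\|\cdot\|_V$ is equivalent to the $H^1$-norm, and (A1)–(A3) hold with $\lambda(\varepsilon)$ independent of $\Phi$ and $\mathbf u_0$.

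Equation (2.1) states that the masses are conserved and that $\boldsymbol\mu-P\boldsymbol\mu=-\mathcal S\partial_t\mathbf u$. For test functions with $P\mathbf y=P\mathbf u$, it follows that

$$m(\boldsymbol\mu,\mathbf y-\mathbf u)=-(\partial_t\mathbf u,\mathbf y-\mathbf u).$$

Thus (2.1)–(2.2) is equivalent to (3.3). In the same way, the scheme of Section 4.3 is equivalent to (4.1).

Equation (3.3) is the gradient flow in $X$ of $E+\int_\Omega\Pi_\Omega+\int_\Gamma\Pi_\Gamma$, extended by $\infty$ outside $V$. By (9.4), this functional is lower semicontinuous, and it is convex after adding a multiple of $|\cdot|^2$. The results quoted in Section 3 give a unique solution in $H^1(0,T;X)$. Its energy is nonincreasing, so it is bounded in $V$.

For a regular datum, (9.1) applies with $w_0=-a^L(\boldsymbol\mu_0,\cdot)$, and $|w_0|^2=a^L(\boldsymbol\mu_0,\boldsymbol\mu_0)$. For a finite-energy datum we use (9.3). In both cases $\mathcal E_I\le C\tau^s$, and Theorem 5.1 gives the estimate.

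For finite elements, take $X=V_h^L$ and $V=V_h^K$, with the same definitions in terms of $m_h$ and the discrete forms. It remains to check that (9.4) holds uniformly in $h$. For $\mathbf v\in V_h^K\subset V_h^L$, the Cauchy–Schwarz inequality and the $h$-uniform trace inequality give

$$m_h(\mathbf v,\mathbf v)=\widehat a_h(\mathcal S_h\mathbf v,\mathbf v)\le|\mathbf v|\,\widehat a_h(\mathbf v,\mathbf v)^{1/2}\le C|\mathbf v|\big(a_h^K(\mathbf v,\mathbf v)+m_h(\mathbf v,\mathbf v)\big)^{1/2}.$$

Young's inequality yields (9.4) with $C_\varepsilon$ independent of $h$. The rest of the proof is unchanged. ∎

## 10 Sharpness and generalization

### 10.1 Order one cannot be improved

*Proof of Theorem 5.3(i).* By (G), the series $1/\sigma(\zeta)=\sum_jc_j\zeta^j$ has exponentially decaying coefficients, and they sum to one. Put

$$\xi^k=\sum_{0\le j\le k}(k+1-j)c_j,$$

with $\xi^k=0$ for $k<0$. Then $(\delta\xi)^k=\mathbf 1_{\{k\ge0\}}$ and $|\xi^k|\le C_0(k+1)$ for $k\ge0$. Moreover, $\xi^k-k$ converges to a limit $\xi_*$.

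Fix $\Lambda\ge4C_0$, and let $E(u)=\Lambda u+\max\{u,0\}$ and $u_0=\Lambda+1$. The exact solution is $(\Lambda+1)(1-t)$ for $t\le1$ and $\Lambda(1-t)$ for $t\ge1$.

Choose $\vartheta\in\{\frac14,\frac34\}$ with $|\xi_*-\vartheta|\ge\frac14$. For integers $M\ge q$ let $\tau=1/(M-\vartheta)$, so that $t_M=1+\vartheta\tau$. Define

$$u^n=(\Lambda+1)(1-t_n)+\tau\xi^{n-M}.$$

For $n<M$ these values are exact and positive. For $n=M+k$ with $k\ge0$, they equal $\tau\big(\xi^k-(\Lambda+1)(k+\vartheta)\big)<0$. Also,

$$\partial_q^\tau u^n=-(\Lambda+1)+\mathbf 1_{\{n\ge M\}}=-E'(u^n).$$

Thus $(u^n)$ is the numerical solution with exact starting values. As $M\to\infty$, we have $t_{2M}\to2$ and

$$u^{2M}-u(t_{2M})=\tau(\xi^M-M-\vartheta)=\tau(\xi_*-\vartheta+o(1)).\qquad∎$$

### 10.2 Divergence of the six-step method

*Proof of Theorem 5.3(ii).* For BDF6,

$$\delta(-\mathrm i)=\sum_{l=1}^6\frac{(1+\mathrm i)^l}l=-\frac{22}{15}+\frac8{15}\mathrm i.$$

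By continuity there is $r>1$ such that $\delta(-\mathrm i/r)=-a+\mathrm ib$ with $a>|b|$. Since $\delta(1/r)>0$, we can define $c>0$ by $c^2\delta(1/r)=a$.

In $\mathbb C\times\mathbb R\simeq\mathbb R^3$, let $\mathcal C$ be the convex cone generated by the four vectors $k_l=(\mathrm i^l,c)$, $l\in\mathbb Z$. For $\epsilon>0$ put $u^n=\epsilon r^nk_n\in\mathcal C$. Then

$$\tau\partial_6^\tau u^n=\epsilon r^n\big(\mathrm i^n(-a+\mathrm ib),\;c\,\delta(1/r)\big),$$

and therefore

$$\tau(\partial_6^\tau u^n,k_l)=\epsilon r^n\big(\operatorname{Re}[\mathrm i^{n-l}(-a+\mathrm ib)]+a\big).$$

For $n-l\equiv0,1,2,3\pmod4$, the last factor equals $0$, $a-b$, $2a$ and $a+b$, respectively. Hence $-\partial_6^\tau u^n$ is orthogonal to $u^n$ and has nonpositive inner product with every element of $\mathcal C$. It therefore belongs to the normal cone of $\mathcal C$ at $u^n$, which is $\partial E(u^n)$.

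So $(u^n)$ is the BDF6 solution for every $\tau>0$. Choose $\epsilon=e^{-1/\sqrt\tau}$. Then $|u^{\lfloor t/\tau\rfloor}|\ge e^{-1/\sqrt\tau}r^{\lfloor t/\tau\rfloor}\to\infty$. ∎

### 10.3 Formulae of arbitrary order

The failure at $q=6$ is a property of the BDF family and not an order barrier. The next statement is a nonlinear counterpart of the existence of A($\alpha$)-stable multistep methods of arbitrary order [13].

**Proposition 10.1.** *For every $p\ge1$ there is a formula of classical order at least $p$ that satisfies (G). Theorem 5.1, Corollary 5.2 and Theorem 5.4 hold for it.*

*Proof.* Let $\sigma^{[p]}(\zeta)=\sum_{l=1}^p(1-\zeta)^{l-1}/l$. For a large integer $M$ set

$$\chi(\zeta)=1-\Big(1-\Big(\frac{1+\zeta}2\Big)^M\Big)^p,\qquad\sigma=1+(\sigma^{[p]}-1)\chi.$$

Since $\chi=1+O((1-\zeta)^p)$, we have $(1-\zeta)\sigma(\zeta)=-\log\zeta+O((1-\zeta)^{p+1})$ near $\zeta=1$. Thus the formula has order at least $p$. On the unit circle,

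$$|\sigma(\zeta)-1|\le C_p\,|1-\zeta|\,\Big|\frac{1+\zeta}2\Big|^M,$$

which tends to zero uniformly as $M\to\infty$. So (G) holds for large $M$. The proofs of the three results use no other property of the formula. ∎

## References

[1] G. Akrivis, M. Chen, F. Yu, Z. Zhou: The energy technique for the six-step BDF method. SIAM J. Numer. Anal. 59 (2021).

[2] G. Akrivis, Ch. Lubich: Fully implicit, linearly implicit and implicit–explicit backward difference formulae for quasi-linear parabolic equations. Numer. Math. 131 (2015).

[3] C. Baiocchi: Discretization of evolution variational inequalities. In: Partial Differential Equations and the Calculus of Variations, Vol. I. Birkhäuser (1989).

[4] J. W. Barrett, J. F. Blowey: An improved error bound for a finite element approximation of a model for phase separation of a multi-component alloy. IMA J. Numer. Anal. 19 (1999).

[5] O. Bokanowski, K. Debrabant: Backward differentiation formula finite difference schemes for diffusion equations with an obstacle term. IMA J. Numer. Anal. 41 (2021).

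[6] A. Bouchriti, M. Pierre, N. E. Alaa: Gradient stability of high-order BDF methods and some applications. J. Difference Equ. Appl. 26 (2020).

[7] H. Brezis: Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert. North-Holland (1973).

[8] N. Bullerjahn: Error estimates for full discretization by an almost mass conservation technique for Cahn–Hilliard systems with dynamic boundary conditions. arXiv:2502.03847 (2025).

[9] N. Bullerjahn, B. Kovács: Error estimates for full discretization of Cahn–Hilliard equation with dynamic boundary conditions. Preprint (2024).

[10] W. Chen, C. Wang, X. Wang, S. M. Wise: Positivity-preserving, energy stable numerical schemes for the Cahn–Hilliard equation with logarithmic potential. J. Comput. Phys. X 3 (2019).

[11] G. Dahlquist: G-stability is equivalent to A-stability. BIT 18 (1978).

[12] C. M. Elliott, A. M. Stuart: The global dynamics of discrete semilinear parabolic equations. SIAM J. Numer. Anal. 30 (1993).

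[13] R. D. Grigorieff, J. Schroll: Über A(α)-stabile Verfahren hoher Konsistenzordnung. Computing 20 (1978).

[14] P. Harder, B. Kovács: Error estimates for the Cahn–Hilliard equation with dynamic boundary conditions. IMA J. Numer. Anal. 42 (2022).

[15] P. Knopf, J. Stange: Well-posedness of a bulk-surface convective Cahn–Hilliard system with dynamic boundary conditions. arXiv:2401.08400 (2024).

[16] P. Knopf, J. Stange: Strong well-posedness and separation properties for a bulk-surface convective Cahn–Hilliard system with singular potentials. arXiv:2407.14089 (2024).

[17] R. Lasarzik, E. Rocca, G. Schimperna: Weak solutions and weak-strong uniqueness for a Cahn–Hilliard type model with chemotaxis. arXiv:2604.18211 (2026).

[18] D. Matthes, S. Plazotta: A variational formulation of the BDF2 method for metric gradient flows. ESAIM Math. Model. Numer. Anal. 53 (2019).

[19] O. Nevanlinna: On the convergence of difference approximations to nonlinear contraction semigroups in Hilbert spaces. Math. Comp. 32 (1978).

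[20] O. Nevanlinna, F. Odeh: Multiplier techniques for linear multistep methods. Numer. Funct. Anal. Optim. 3 (1981).

[21] R. H. Nochetto, G. Savaré, C. Verdi: A posteriori error estimates for variable time-step discretizations of nonlinear evolution equations. Comm. Pure Appl. Math. 53 (2000).

[22] J. Rulla: Error analysis for implicit approximations to solutions to Cauchy problems. SIAM J. Numer. Anal. 33 (1996).

[23] G. Savaré: Weak solutions and maximal regularity for abstract evolution inequalities. Adv. Math. Sci. Appl. 6 (1996).

[24] P. Seiler, J. Carrasco: Construction of periodic counterexamples to the discrete-time Kalman conjecture. IEEE Control Syst. Lett. 5 (2021).

[25] G. Zames, P. L. Falb: Stability conditions for systems with monotone and slope-restricted nonlinearities. SIAM J. Control 6 (1968).
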